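# Conformal Killing–Yano Tensors, External Gauge Fields and the Absence of Quantum Gravitational Anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the square of a conformal Killing–Yano tensor of any rank has no gravitational anomaly, on every pseudo-Riemannian manifold of dimension at least three. It gives an explicit second-order symmetry of the conformally coupled Klein–Gordon operator. The remaining anomaly in an arbitrary abelian or non-abelian gauge field is computed exactly, and it vanishes when the field strength annihilates the tensor. For Killing–Yano tensors we obtain commuting operators for every mass and every coupling to the scalar curvature. An example shows that the result fails for Killing–Yano tensors with torsion.

## 1 Introduction

A first integral quadratic in the momenta is described by a Stäckel–Killing (SK) tensor, or by a conformal Stäckel–Killing (CSK) tensor if the particle is massless. Such tensors often arise as squares of Killing–Yano (KY) or conformal Killing–Yano (CKY) tensors. The corresponding second-order operator need not preserve the solutions of the wave equation, and this failure is called a gravitational anomaly.

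Carter [1] computed the anomaly of SK tensors. It vanishes on Einstein spaces and for squares of KY tensors of rank two [1, 2]. Visinescu [3] gave the commutator for CSK tensors and concluded that these are anomalous in general. He also discussed a condition under which an electromagnetic field preserves the classical symmetry of a KY tensor of rank two.

The natural wave operator for CSK tensors is the conformally coupled one. On conformally flat spaces all of them give symmetries [4]. On a general manifold, Michel, Radoux and Šilhan [5] proved that a CSK tensor of rank two gives a symmetry if and only if a one-form $\mathbf{Obs}(K)$, built from the Weyl and Cotton tensors, is exact. They also gave examples in which it is not.

For squares of CKY tensors, exactness has been established in two settings. Andersson, Bäckdahl and Blue [6] proved it on four-dimensional Lorentzian spacetimes, using two-spinors. Gray, Houri, Kubizňák and Yasui [7] proved it for the Killing tensors of the off-shell Kerr–NUT–(A)dS metrics and their conformal rescalings. Neither work includes a gauge field. Charged operators on Kerr–NUT–(A)dS spaces, for the minimally coupled equation, are studied in [8].

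We prove exactness in general. The dimension $n\ge3$, the signature, the rank and the metric are arbitrary, and the CKY tensor need not be closed or co-closed. The symmetry operator is explicit, and it survives in any gauge field that annihilates the tensor. This is the scalar counterpart of the theorem of Benn and Charlton [9] for the massless Dirac equation. The main step is to write a certain two-form in two ways and compare the two expressions for its divergence.

The paper is organized as follows. Section 2 fixes the notation and recalls the classical conservation law. Section 3 proves the divergence identity. Section 4 contains the exact anomaly formula and its consequences. Examples are given in Section 5, and Section 6 lists some open questions.

## 2 Symmetries and conserved quantities

Let $(\mathcal M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\geq3$. Our conventions are $[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d$ and $R_{bd}=R_{ab}{}^a{}_d$, and $R$ is the scalar curvature.

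We denote exterior and interior multiplication of forms by $\varepsilon_a$ and $\iota_a$, so that $\iota_a\varepsilon_b+\varepsilon_b\iota_a=g_{ab}$. They are adjoint for the pointwise product $\langle\,,\rangle$. We write $|\Psi|^2=\langle\Psi,\Psi\rangle$ and
$$
\Psi_a=\iota_a\Psi,\qquad d=\varepsilon^a\nabla_a,\qquad \operatorname{div}=\iota^a\nabla_a,\qquad \square=\nabla^a\nabla_a .
$$
On forms, $[\nabla_a,\nabla_b]$ is the skew-adjoint operator $\Theta_{ab}=R_{abcd}\varepsilon^c\iota^d$. We also use the self-adjoint operators
$$
\rho=R_{ab}\varepsilon^a\iota^b,\qquad \mathcal R=\tfrac12R_{abcd}\varepsilon^a\varepsilon^b\iota^c\iota^d .
$$

Let $1\le p\le n-1$ and $q=n-p$. A real $p$-form $Y$ is a CKY tensor if
$$
\nabla_aY=\iota_aZ+\varepsilon_a\xi,\qquad Z=\frac{dY}{p+1},\qquad \xi=\frac{\operatorname{div}Y}{q+1}. \tag{1}
$$
It is a KY tensor if $\xi=0$. We have $dZ=0$, $\operatorname{div}\xi=0$ and
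$$
\nabla_aY_b=\iota_b\iota_aZ+g_{ab}\xi-\varepsilon_a\xi_b,\qquad \nabla^aY_a=(q+1)\xi,\qquad \varepsilon^a\nabla_aY_b=\varepsilon_b\xi-pZ_b. \tag{2}
$$
It follows that the square of $Y$ is a CSK tensor:
$$
K_{ab}=\langle Y_a,Y_b\rangle,\qquad k_a=2\langle\xi,Y_a\rangle,\qquad \nabla_{(a}K_{bc)}=g_{(ab}k_{c)} .
$$

The gauge field is a unitary connection $D$ on a Hermitian vector bundle, coupled to $\nabla$ on tensors. Its curvature $\mathcal F_{ab}=[D_a,D_b]$ is anti-Hermitian, and $\mathcal F=-iF$ for an electromagnetic field $F$. Put
$$
\mathcal F\cdot\Psi=\mathcal F_{ab}\varepsilon^a\iota^b\Psi,\qquad M_{ab}=\mathcal F_{ac}K^c{}_b,\qquad S_{ab}=M_{(ab)} .
$$

Consider a particle in an electromagnetic field, with gauge invariant momenta $\Pi_a$ as in [10] and Hamiltonian $H=\frac12(\Pi^a\Pi_a-U)$. For real functions $U$ and $V$,
$$
\frac{d}{dt}\big(K^{ab}\Pi_a\Pi_b-V\big)=2Hk^a\Pi_a+2K^{ac}F_c{}^b\Pi_a\Pi_b+\big(K^{ab}\nabla_bU+Uk^a-\nabla^aV\big)\Pi_a .
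$$
Since $S_{ab}$ is trace-free, the right-hand side is a polynomial multiple of $H$ exactly when
$$
S_{ab}=0,\qquad \nabla_aV=K_a{}^b\nabla_bU+Uk_a . \tag{3}
$$
We call (3) the classical conditions. The first of them follows from
$$
\mathcal F\cdot Y=0. \tag{4}
$$
Indeed,
$$
\iota_a(\mathcal F\cdot Y)=\mathcal F_{ac}Y^c+\mathcal F\cdot Y_a, \tag{5}
$$
and $\mathcal F\cdot$ is skew in the form indices, so $S_{ab}=\langle\iota_{(a}\mathcal F\cdot Y,Y_{b)}\rangle$. For $p=2$, condition (4) is the condition $F_{c[a}Y_{b]}{}^c=0$ of [3]. It is also familiar from the theory of Dirac symmetry operators [2, 11].

## 3 A divergence identity for conformal Killing–Yano tensors

We start with some properties of $\mathcal R$.

**Lemma 1.** *On $m$-forms,*
$$
\varepsilon^b\Theta_{ab}=-\tfrac12[\varepsilon_a,\mathcal R],\qquad \iota^b\Theta_{ab}=-R_a{}^c\iota_c-\tfrac12[\iota_a,\mathcal R],\qquad \varepsilon^a[\iota_a,\mathcal R]=2\mathcal R, \tag{6}
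$$
$$
\varepsilon^a\mathcal R\varepsilon_a=0,\qquad \varepsilon^a\mathcal R\iota_a=(m-2)\mathcal R,\qquad \varepsilon^a(\nabla_a\mathcal R)=0,\qquad (\nabla^a\mathcal R)\iota_a=0. \tag{7}
$$

*Proof.* The anticommutation relations give
$$
[\varepsilon_a,\mathcal R]=R_{bcad}\varepsilon^b\varepsilon^c\iota^d,\qquad [\iota_a,\mathcal R]=R_{abcd}\varepsilon^b\iota^c\iota^d .
$$
The first Bianchi identity gives
$$
R_{abcd}\varepsilon^b\varepsilon^c=-\tfrac12R_{bcad}\varepsilon^b\varepsilon^c,\qquad R_{abcd}\iota^b\iota^d=\tfrac12R_{acbd}\iota^b\iota^d,\qquad R_{bcad}\varepsilon^a\varepsilon^b\varepsilon^c=0 .
$$
These imply (6) and the first relation in (7). The second relation holds because $\varepsilon^a\iota_a$ multiplies a form by its degree. The third is the second Bianchi identity, and the fourth is its adjoint. ∎

We associate with $Y$ a $p$-form, a two-form and a function:
$$
T=d\xi+\tfrac12\mathcal RY,\qquad X_{ab}=\langle Y_a,\nabla_b\xi\rangle-\langle Y_b,\nabla_a\xi\rangle ,
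$$
$$
\Phi=q(q-1)|\xi|^2-p(p-1)|Z|^2+2q\langle Y,d\xi\rangle+\langle Y,\mathcal RY\rangle . \tag{8}
$$

In the next lemma, (9) and (10) are forms of the standard integrability conditions of (1); see [12, 13]. For closed $Y$, equation (11) is the Hodge dual of the conservation law of Kastor and Traschen [14].

**Lemma 2.** *Every CKY tensor satisfies*
$$
p\nabla_aZ=-\varepsilon_aT+\tfrac12\mathcal R\varepsilon_aY, \tag{9}
$$
$$
q\nabla_a\xi=-\iota_a\operatorname{div}Z-R_a{}^cY_c-\tfrac12[\iota_a,\mathcal R]Y, \tag{10}
$$
$$
dT=\tfrac12(p-1)\mathcal RZ, \tag{11}
$$
$$
pX_{ab}=\langle Y_a,T_b\rangle-\langle Y_b,T_a\rangle. \tag{12}
$$

*Proof.* Differentiating (1) gives
$$
\Theta_{ab}Y=\iota_b\nabla_aZ-\iota_a\nabla_bZ+\varepsilon_b\nabla_a\xi-\varepsilon_a\nabla_b\xi. \tag{13}
$$
Applying $\varepsilon^b$ to the right-hand side gives $p\nabla_aZ+\varepsilon_ad\xi$. Applying $\iota^b$ gives $q\nabla_a\xi+\iota_a\operatorname{div}Z$. Together with (6), these are (9) and (10). Equation (11) follows from (1) and (7).

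Finally, pair (13) with $Y$. The left-hand side vanishes because $\Theta_{ab}$ is skew-adjoint, so
$$
X_{ab}=\langle\varepsilon_bY,\nabla_aZ\rangle-\langle\varepsilon_aY,\nabla_bZ\rangle .
$$
Substitute (9). The terms $\langle\varepsilon_bY,\mathcal R\varepsilon_aY\rangle$ are symmetric in $a,b$ and cancel. Since $\langle\varepsilon_bY,\varepsilon_aT\rangle=g_{ab}\langle Y,T\rangle-\langle Y_a,T_b\rangle$, we obtain (12). ∎

We now compute the divergence of $X$ from its definition and from (12).

**Proposition 3.** *Every CKY tensor satisfies*
$$
2(n-1)\nabla^aX_{ab}=\nabla_b\Phi+K_b{}^c\nabla_cR+Rk_b. \tag{14}
$$

*Proof.* By (2) and $\operatorname{div}\xi=0$,
$$
\langle\nabla^aY_b,\nabla_a\xi\rangle=-\langle Z_b,d\xi\rangle+\langle\xi,\nabla_b\xi\rangle .
$$
By (6), $\varepsilon^a\nabla_a\nabla_b\xi=\nabla_bd\xi+\frac12[\varepsilon_b,\mathcal R]\xi$. The definition of $X$ therefore gives
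$$
\nabla^aX_{ab}=q\langle\xi,\nabla_b\xi\rangle+\langle Y,\nabla_bd\xi\rangle+\langle Z_b,d\xi\rangle+\tfrac12\langle Y,[\varepsilon_b,\mathcal R]\xi\rangle-\langle Y_b,\square\xi\rangle .
$$
Using $\nabla_bY=Z_b+\varepsilon_b\xi$, this becomes
$$
\nabla^aX_{ab}=\nabla_b\big(\tfrac q2|\xi|^2+\langle Y,d\xi\rangle\big)-\langle\varepsilon_b\xi,T\rangle-\langle Y_b,\square\xi-\tfrac12\mathcal R\xi\rangle. \tag{15}
$$

On the other hand, (12), (2) and $\varepsilon^a\iota_b\nabla_aT=\nabla_bT-\iota_bdT$ give
$$
p\nabla^aX_{ab}=\langle Y,\nabla_bT\rangle+q\langle\varepsilon_b\xi,T\rangle+p\langle Z_b,T\rangle-\langle\varepsilon_bY,dT\rangle-\langle Y_b,\operatorname{div}T\rangle .
$$
Pairing (9) with $Z$ and using (11), we find
$$
\langle\varepsilon_bY,dT\rangle=(p-1)\big(\tfrac p2\nabla_b|Z|^2+\langle Z_b,T\rangle\big).
$$
Hence
$$
p\nabla^aX_{ab}=\nabla_b\big(\langle Y,T\rangle-\tfrac12p(p-1)|Z|^2\big)+(q-1)\langle\varepsilon_b\xi,T\rangle-\langle Y_b,\operatorname{div}T\rangle. \tag{16}
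$$

Add $q-1$ times (15) to (16). The terms $\langle\varepsilon_b\xi,T\rangle$ cancel, leaving
$$
(n-1)\nabla^aX_{ab}=\tfrac12\nabla_b\Phi-\langle Y_b,\Xi\rangle,\qquad \Xi=\operatorname{div}T+(q-1)\big(\square\xi-\tfrac12\mathcal R\xi\big).
$$

It remains to compute $\Xi$. From $\operatorname{div}\xi=0$ and (6),
$$
\operatorname{div}d\xi=\square\xi-\varepsilon^b\iota^a\Theta_{ab}\xi=\square\xi-\rho\xi-\mathcal R\xi ,
$$
so that
$$
\Xi=q\square\xi+\tfrac12\operatorname{div}(\mathcal RY)-\rho\xi-\tfrac12(q+1)\mathcal R\xi .
$$
Now apply $\nabla^a$ to (10). We have $\operatorname{div}\operatorname{div}Z=0$. By (2) and (7),
$$
R^{ac}\nabla_aY_c=(R-\rho)\xi,\qquad \nabla^a(\mathcal RY_a)=(q+1)\mathcal R\xi .
$$
Together with $\nabla^aR_{ac}=\frac12\nabla_cR$, this gives
$$
q\square\xi=-\tfrac12Y_c\nabla^cR-(R-\rho)\xi-\tfrac12\operatorname{div}(\mathcal RY)+\tfrac12(q+1)\mathcal R\xi .
$$
Therefore $\Xi=-\frac12Y_c\nabla^cR-R\xi$, which proves (14). ∎

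## 4 Quantum anomalies

Let $\square_A=D^aD_a$ and $\eta=\frac{n-2}{4(n-1)}$. For real functions $U$ and $V$, we consider the operators
$$
L=\square_A-\eta R+U,\qquad Q=D_aK^{ab}D_b-k^aD_a+\eta\Phi+V. \tag{17}
$$
We call $Q$ a *symmetry* of $L$ if $LQ=Q'L$ for some differential operator $Q'$. A symmetry maps solutions of $Lu=0$ to solutions. The formal adjoint of $Q$ is
$$
Q^\dagger=Q+\mathcal D_k,\qquad\text{where}\qquad \mathcal D_w=2w^aD_a+(\nabla_aw^a)
$$
for a vector field $w$. A derivative enclosed in parentheses acts only inside them.

### 4.1 The exact anomaly

**Theorem 4.** *For every CKY tensor, every gauge field and all $U$, $V$,*
$$
LQ-Q^\dagger L=4D_aS^{ab}D_b+(D_aD_bS^{ab})+\mathcal D_w+\mathcal A, \tag{18}
$$
*where $w_a=\nabla_aV-K_a{}^b\nabla_bU-Uk_a$ and $\mathcal A$ is multiplication by*
$$
\mathcal A=D^a\big\langle\mathcal F\cdot Y,\,Z_a-\varepsilon_a\xi\big\rangle+\frac{n-2}{p}\,\langle\mathcal F\cdot Y,T\rangle. \tag{19}
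$$

*Proof.* Put $Q_0=D_aK^{ab}D_b-k^aD_a$ and $\Lambda=\frac12\mathcal F_{ab}\iota^a\iota^b$. Define the form-valued operators
$$
\alpha u=Y^aD_au,\qquad \beta u=\xi^aD_au .
$$
Let $d_A$ and $\operatorname{div}_A$ be the gauge-coupled versions of $d$ and $\operatorname{div}$.

*Step 1: commuting $\square_A$ with $\alpha$.* The Ricci identity gives
$$
\square_AD_bu=D_b\square_Au+R_b{}^cD_cu+2\mathcal F_{cb}D^cu+(D^c\mathcal F_{cb})u .
$$
From (2) we obtain
$$
(\nabla^cY^b)D_cD_bu=\xi\,\square_Au-(\Lambda Z)u-d_A\beta u+(\varepsilon^c\nabla_c\xi^b)D_bu,
$$
$$
\operatorname{div}_A\alpha u=-(q+1)\beta u+(\Lambda Y)u. \tag{20}
$$
The Leibniz rule then gives
$$
\square_A\alpha u=(\alpha+2\xi)\square_Au-2d_A\beta u+B^bD_bu+2Y^c\mathcal F_{bc}D^bu+\big(Y^b(D^c\mathcal F_{cb})-2\Lambda Z\big)u, \tag{21}
$$
where
$$
B_b=\iota_b\square Y+R_b{}^cY_c+2\varepsilon^c\iota_b\nabla_c\xi .
$$
Since $\square Y=\operatorname{div}Z+d\xi$ and $\varepsilon^c\iota_b\nabla_c\xi=\nabla_b\xi-\iota_bd\xi$, equation (10) gives
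$$
B_b=-(q-2)\nabla_b\xi-T_b+\tfrac12\mathcal RY_b .
$$
By (12) and the self-adjointness of $\mathcal R$,
$$
N_{ab}:=\langle Y_a,B_b\rangle-\langle Y_b,B_a\rangle=-(n-2)X_{ab}. \tag{22}
$$

*Step 2: discarding Hermitian terms.* Let $(\,,)$ be the integrated Hermitian product of compactly supported sections. For sesquilinear forms in $v,u$, write $h\equiv h'$ if $h-h'$ is Hermitian. In particular, $h(v,u)\equiv-\overline{h(u,v)}$.

Pair (21) with $\alpha v$. The left-hand side $(\alpha v,\square_A\alpha u)$ is Hermitian. The first term on the right is $-(Q_0v,\square_Au)$. By (20), the second is
$$
2(\operatorname{div}_A\alpha v,\beta u)\equiv2((\Lambda Y)v,\beta u)\equiv-2(\beta v,(\Lambda Y)u).
$$
The symmetric part of $\langle Y_a,B_b\rangle$ contributes a Hermitian form. Hence
$$
0\equiv-(Q_0v,\square_Au)+\tfrac12(D_av,N^{ab}D_bu)+2(D_av,M^{ba}D_bu)+(D_av,j^au), \tag{23}
$$
where
$$
j_a=K_a{}^b(D^c\mathcal F_{cb})-2\langle Y_a,\Lambda Z\rangle-2\langle\xi_a,\Lambda Y\rangle .
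$$

*Step 3: the gauge terms.* By (2),
$$
\mathcal F^{bc}\langle\nabla_bY_c,Y_a\rangle=-2\langle\Lambda Z,Y_a\rangle+\langle\xi,\mathcal F\cdot Y_a\rangle,
$$
$$
\mathcal F^{bc}\langle Y_c,\nabla_bY_a\rangle=-\langle\mathcal F\cdot Y,Z_a\rangle+\mathcal F_{ac}\langle Y^c,\xi\rangle-2\langle\Lambda Y,\xi_a\rangle .
$$
The sum of the left-hand sides is $\mathcal F^{bc}\nabla_bK_{ca}$. Using (5), we conclude that
$$
j_a=(D^bM_{ba})+\gamma_a,\qquad \gamma_a=\langle\mathcal F\cdot Y,Z_a-\varepsilon_a\xi\rangle .
$$

Let $M'$ be the skew part of $M$. Its contribution to (23) is
$$
(D_av,M'^{ba}D_bu)+\big(D_av,D_b(M'^{ba}u)\big).
$$
The first term is Hermitian, because $M'$ is both skew and anti-Hermitian. After integration by parts the second equals $\frac12(v,\mathcal F_{ba}\mathcal F^b{}_cK^{ca}u)$. This is Hermitian because $K$ is symmetric. So $M$ may be replaced by $S$.

Now subtract from (23) its Hermitian conjugate. Both $S^{ab}$ and $\gamma^a$ are anti-Hermitian, and $u,v$ are arbitrary, so
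$$
\square_AQ_0-Q_0^\dagger\square_A=D_a(N^{ab}+4S^{ab})D_b+(D_aD_bS^{ab})+(D_a\gamma^a). \tag{24}
$$

*Step 4: cancellation of the curvature.* We have
$$
D_aN^{ab}D_b=(\nabla_aN^{ab})D_b+\tfrac12N^{ab}\mathcal F_{ab}.
$$
By (22) and (12), the last term equals $\frac{n-2}{p}\langle\mathcal F\cdot Y,T\rangle$. The vector $\nabla_aN^{ab}$ is divergence-free, since $N$ is a two-form. Proposition 3 therefore gives
$$
(\nabla_aN^{ab})D_b=-\eta\,\mathcal D_{\nabla\Phi+K\nabla R+Rk}. \tag{25}
$$
For real functions $f_1,f_2$, the Leibniz rule gives
$$
f_1Q_0-Q_0^\dagger f_1=-\mathcal D_{K\nabla f_1+f_1k},\qquad [\square_A,f_2]=\mathcal D_{\nabla f_2}. \tag{26}
$$
Take $f_1=U-\eta R$ and $f_2=\eta\Phi+V$, and add both relations to (24). The terms proportional to $\eta$ cancel (25), and (18) remains. ∎

### 4.2 Absence of gravitational anomalies

No purely gravitational term is left in (18). This gives our main result.

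**Theorem 5.** *Let $Y$ be a CKY tensor of any rank on any pseudo-Riemannian manifold of dimension $n\geq3$.*

1. *The operator $Q$ is a symmetry of $L$ if and only if the classical conditions (3) hold and $\mathcal A=0$.*
2. *If $\mathcal F\cdot Y=0$, then*
$$
\big(\square_A-\eta R\big)\,Q=Q^\dagger\,\big(\square_A-\eta R\big),\qquad Q=D_aK^{ab}D_b-k^aD_a+\eta\Phi .
$$
*More generally, $LQ=Q^\dagger L$ then holds for all $U,V$ that satisfy the second classical condition.*

*Proof.* Sufficiency in the first part is immediate from (18). Conversely, suppose $LQ=Q'L$. Then $(Q'-Q^\dagger)L$ equals the right-hand side of (18), which has order at most two. So $Q'-Q^\dagger$ is an endomorphism $\lambda$, and $4S^{ab}=\lambda g^{ab}$. Taking the trace gives $\lambda=0$, so $S=0$. The first-order coefficient in (18) then gives $w=0$, and the remaining term gives $\mathcal A=0$.

The second part follows because (4) implies both $S=0$ and $\mathcal A=0$. ∎

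Take $\mathcal F=0$ and $U=V=0$. The operator $Q-\frac1nK^a{}_aL$ is then a symmetry whose principal symbol is the trace-free part of $K$. So the obstruction of [5] is exact for every square of a CKY tensor. In particular, the anomalous tensors found in [5] are not linear combinations of such squares, even up to a multiple of the metric.

Applying the theorem to $Y+Y'$ shows that $\langle Y_{(a},Y'_{b)}\rangle$ is anomaly-free for any two CKY tensors of equal rank. Products and commutators of symmetries are again symmetries. Hence every homogeneous element of the Poisson algebra generated by these tensors, whatever its rank, is the principal symbol of a symmetry of $\square-\eta R$.

### 4.3 Killing–Yano tensors and arbitrary curvature coupling

For KY tensors the coupling need not be conformal.

**Theorem 6.** *Let $Y$ be a KY tensor of any rank $p$, so that $\Phi=\langle Y,\mathcal RY\rangle-p(p-1)|Z|^2$. Then*
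$$
K_a{}^b\nabla_bR=-\nabla_a\Phi. \tag{27}
$$
*If $\mathcal F\cdot Y=0$, then for all real constants $\zeta$ and $m$,*
$$
\big[\,\square_A-\zeta R-m^2,\ D_aK^{ab}D_b+\zeta\Phi\,\big]=0 .
$$

*Proof.* Here $\xi=0$, so $X=0$ and $k=0$, and (14) reduces to (27). Apply Theorem 5 with $U=(\eta-\zeta)R-m^2$ and $V=(\zeta-\eta)\Phi$. Since $k=0$, we have $Q^\dagger=Q$. ∎

The case $\zeta=0$ extends Carter's result to all ranks and to non-abelian fields. Equation (27) extends to arbitrary metrics the relation found in [7] for Kerr–NUT–(A)dS spaces.

### 4.4 Conformal covariance

The form $\hat Y=\Omega^{p+1}Y$ is a CKY tensor of $\hat g=\Omega^2g$; see [13]. Let $\hat Q$ be the corresponding operator.

**Proposition 7.** *If $V=0$, then $\hat Q=\Omega^sQ\,\Omega^{-s}$ with $s=1-n/2$.*

*Proof.* Put $\Upsilon=d\log\Omega$. Then $\hat K^{ab}=K^{ab}$ and $\hat k^a=k^a+2K^{ab}\Upsilon_b$. The change of volume form adds $n\Upsilon_aK^{ab}D_b$ to $D_aK^{ab}D_b$. So the two operators have the same second-order and first-order terms. Their difference is a function $c$, which does not depend on the gauge field.

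Take the trivial gauge field. By Theorem 5 and the conformal covariance of $\square-\eta R$, multiplication by $c$ is a symmetry of $\hat\square-\eta\hat R$. Hence $c$ is constant. Its value at a point depends on $\Omega$ only through the germ of $\Omega$ there. Replacing $\Omega$ by a function with the same germ that equals $1$ on some open set shows that $c=0$. ∎

## 5 Explicit examples

### 5.1 Three elementary cases

For $p=1$, the form $Y$ is a conformal Killing vector and $\xi=\frac1n\nabla_aY^a$. With $V=0$, formulas (8) and (17) give
$$
Q=\big(Y^aD_a+\tfrac{n-2}{2}\xi\big)^2,
$$
the square of the usual first-order symmetry.

On a product of Riemannian manifolds with scalar curvatures $R_1$ and $R_2$, let $Y$ be the volume form of the first factor. Then $\Phi=-R_1$, and the operator of Theorem 6 is $\square_1-\zeta R_1$.

On Euclidean space with coordinates $x=(y,z)\in\mathbb R^p\times\mathbb R^q$, put $\omega=dy^1\wedge\dots\wedge dy^p$. The form
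$$
Y=\tfrac12|x|^2\omega-\varepsilon_x\iota_x\omega
$$
is a CKY tensor that is neither closed nor co-closed, with $Z=\varepsilon_x\omega$ and $\xi=-\iota_x\omega$. One finds
$$
X_{ab}=z_ay_b-z_by_a,\qquad \Phi=(n-1)\big(q|y|^2-p|z|^2\big),
$$
in agreement with (14). Curved examples of CKY tensors in higher dimensions, including Kähler and Sasakian ones, can be found in [12, 15].

### 5.2 Killing–Maxwell systems

Let $h$ be a closed CKY two-form on an oriented manifold. The forms $*h^{\wedge j}$, $1\le j<n/2$, are KY tensors [16]. The operator $\mathcal F\cdot$ is a derivation that commutes with the Hodge star. So $\mathcal F\cdot h=0$ implies (4) for all of these forms.

This applies when $F$ is a constant multiple of $h$, which in four dimensions is Carter's Killing–Maxwell system [17]. By Theorem 6, each member of the tower then gives an operator commuting with $\square_A-\zeta R-m^2$. No field equation and no non-degeneracy of $h$ is needed.

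### 5.3 Torsion

The CKY equation can be generalized by replacing $\nabla$ with a metric connection with totally skew torsion [18]. Theorem 5 does not extend to this setting.

On the region $r>0$, consider the four-dimensional Riemannian metric with orthonormal coframe
$$
e^1=dx,\qquad e^2=dy,\qquad e^3=dr,\qquad e^4=r\big(d\theta+\tfrac12x^2dy\big).
$$
Its scalar curvature is $R=-\frac12r^2x^2$. Take the metric connection whose only independent nonzero connection forms are
$$
\omega^4{}_3=e^4/r,\qquad \omega^1{}_2=-rx\,e^4 .
$$
Its torsion is the three-form $rx\,e^1\wedge e^2\wedge e^4$. The form $Y=e^3\wedge e^4$ is parallel for this connection, so it is a KY tensor with torsion. Its square is the SK tensor $K=\partial_r\otimes\partial_r+r^{-2}\partial_\theta\otimes\partial_\theta$.

**Proposition 8.** *There is no open set on which $L=\square-R/6$ has a second-order symmetry with principal symbol $K$ plus a multiple of the metric.*

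*Proof.* We have
$$
Q_0=\nabla_aK^{ab}\nabla_b=r^{-1}\partial_r\,r\,\partial_r+r^{-2}\partial_\theta^2,\qquad \square=\partial_x^2+\big(\partial_y-\tfrac12x^2\partial_\theta\big)^2+Q_0 .
$$
These operators commute. By (26), $[L,Q_0]=-\mathcal D_w$ with $w=\frac16rx^2\partial_r$.

After subtracting a multiple of $L$, a symmetry would have the form $Q_0+P$ with $P$ of order at most one. Then $LP-P'L=\mathcal D_w$ for some $P'$ of order at most one. The third-order and second-order terms of this equation show that $P$ and $P'$ have the same vector part $v$, and that $v$ is a conformal Killing vector.

Subtracting the symmetry $v^a\nabla_a+\frac14(\nabla_av^a)$, we may assume that $P$ is a function $f$. Then $P'=f$ and $df=\frac16rx^2dr$. This is impossible, because the right-hand side is not closed on any open set. ∎

## 6 Concluding comments

General CSK tensors can be anomalous, but squares of CKY tensors have no gravitational anomaly for the conformally coupled equation. For KY tensors the same holds for every mass and curvature coupling. The only possible quantum obstruction for $Q$ is the term (19), which is linear in $\mathcal F\cdot Y$.

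Three questions are left open. We do not know whether $\mathcal A$ can be nonzero when $S=0$ but $\mathcal F\cdot Y\neq0$. We have not treated integrals with a field-dependent term linear in the momenta, such as the Runge–Lenz vectors of [3]. Finally, KY tensors have polynomial invariants of higher degree, such as $\operatorname{tr}(\Pi^aY_a)^4$ for a three-form, and our method does not decide whether these are always anomaly-free.

## References

[1] B. Carter, Killing tensor quantum numbers and conserved currents in curved space, *Phys. Rev. D* **16** (1977), 3395.

[2] B. Carter, R.G. McLenaghan, Generalized total angular momentum operator for the Dirac equation in curved space-time, *Phys. Rev. D* **19** (1979), 1093.

[3] M. Visinescu, Covariant approach of the dynamics of particles in external gauge fields, Killing tensors and quantum gravitational anomalies, *SIGMA* **7** (2011), 037.

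[4] M. Eastwood, Higher symmetries of the Laplacian, *Ann. of Math.* **161** (2005), 1645.

[5] J.-P. Michel, F. Radoux, J. Šilhan, Second order symmetries of the conformal Laplacian, *SIGMA* **10** (2014), 016.

[6] L. Andersson, T. Bäckdahl, P. Blue, Second order symmetry operators, arXiv:1402.6252.

[7] F. Gray, T. Houri, D. Kubizňák, Y. Yasui, Symmetry operators for the conformal wave equation in rotating black hole spacetimes, arXiv:2101.06700.

[8] I. Kolář, P. Krtouš, Weak electromagnetic field admitting integrability in Kerr-NUT-(A)dS spacetimes, arXiv:1504.00524.

[9] I.M. Benn, P. Charlton, Dirac symmetry operators from conformal Killing–Yano tensors, *Class. Quantum Grav.* **14** (1997), 1037.

[10] J.W. van Holten, Covariant Hamiltonian dynamics, *Phys. Rev. D* **75** (2007), 025027.

[11] Ö. Açık, Ü. Ertem, M. Önder, A. Verçin, First-order symmetries of Dirac equation in curved background: a unified dynamical symmetry condition, arXiv:0806.1328.

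[12] U. Semmelmann, Conformal Killing forms on Riemannian manifolds, *Math. Z.* **245** (2003), 503.

[13] C. Batista, Integrability conditions for Killing–Yano tensors and conformal Killing–Yano tensors, arXiv:1406.3069.

[14] D. Kastor, J. Traschen, Conserved gravitational charges from Yano tensors, *JHEP* **08** (2004), 045.

[15] A. Moroianu, U. Semmelmann, Twistor forms on Kähler manifolds, arXiv:math/0204322.

[16] V.P. Frolov, P. Krtouš, D. Kubizňák, Black holes, hidden symmetries, and complete integrability, arXiv:1705.05482.

[17] B. Carter, Separability of the Killing–Maxwell system underlying the generalized angular momentum constant in the Kerr–Newman black hole metrics, *J. Math. Phys.* **28** (1987), 1535.

[18] T. Houri, D. Kubizňák, C. Warnick, Y. Yasui, Symmetries of the Dirac operator with skew-symmetric torsion, arXiv:1002.3616.
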